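\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DMeff}{\mathcal{DM}^{\mathrm{eff}}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\MGL}{\mathrm{MGL}}
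\newcommand{\uMU}{\underline{\mathrm{MU}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gr}[1]{\mathrm{Gr}_{#1}}
\newcommand{\wequi}{\simeq}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cof}{cof}

\title{$\Gm$-loop spaces and differential forms on Chow rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic zero and $X$ a motivic space over $k$ with
pure Tate motive. Under a connectivity hypothesis, we show that the slices of
the motive of the free $\Gm$-loop space of $X$ are Tate, and that their duals
are filtered by the derived differential forms of the Chow ring of $X$. There is
a similar result for based loops. Applying it to affine Grassmannians, we
compute the mod $p$ motivic cohomology groups of $\Omega^2_\Gm G$ over $\CC$,
for every simple, simply connected group $G$ and every prime $p$.
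\end{abstract}

\maketitle

\section{Introduction}

This note is about the functor $\Omega_\Gm$ of based $\Gm$-loops on the
$\infty$-category $\Spc(k)_*$ of pointed motivic spaces, and about its unbased
companion $X \mapsto X^\Gm$. Morel has determined their effect on the homotopy
sheaves of connected spaces \cite{Mor}. Their effect on \emph{motives} is much
harder to understand. The Serre and Eilenberg--Moore spectral sequences of the
path fibration compute loops with respect to the simplicial circle, and they
have no evident counterpart for $\Gm$.

There is one important case in which the answer is known. For a split reductive
group $G$, Bachmann \cite{Bac} identifies $\Omega_\Gm G$ with the affine
Grassmannian $\Gr{G}$, and reads off its motive from the Schubert cells. This
depends on a geometric model, and it leaves open already the next case
$\Omega_\Gm \Gr{G} \wequi \Omega^2_\Gm G$. Our aim is a general computation, the
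input of which is just the Chow ring.

\subsection*{Classical analog}
Let $X$ be a simply connected space of finite type whose cohomology ring $R$ is
torsion-free and even. The Eilenberg--Moore spectral sequence computes the
cohomology of the free loop space of $X$ from the Hochschild homology of $R$.
Hochschild homology is in turn filtered by the derived exterior powers
$\LL\Omega^j_R$ of the cotangent complex of $R$ over $\Z$. The index $j$ is lost
in the abutment. We shall find that the motivic loop space remembers it: the
differential of a class of bidegree $(2n,n)$ has bidegree $(2n-1,n-1)$.

\subsection*{Main result}
Let $k$ have characteristic zero. We call a motivic space $X$ \emph{pure} if its
motive $M(X)$ is a sum of motives $\Z(q)[2q]$, with finitely many summands for
each $q$. We call a pointed space $X$ \emph{admissible} if there are a split
torus $T$ and a map $X \to BT$ whose fiber is simply connected and $2$-effective
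(see Section \ref{sec:loops}). The spheres $S^{2n,n}$ for $n \ge 2$ are pure and
admissible. So is every $\A^1$-connected projective variety which is paved by
affine spaces and whose $\A^1$-fundamental group is a split torus
(Example \ref{ex:paved}).

\begin{theorem*}[See Theorem \ref{thm:main}]
Let $X$ be pure and admissible, and put $R = \CH^*(X)$. For every $q \ge 0$ the
$q$-th slice of $M(X^\Gm)$ has the form $(A^q)^\vee \otimes \Z(q)[2q]$, where
$A^q$ is a perfect complex of abelian groups with a natural finite filtration
whose graded pieces are
\[ (\LL\Omega^j_R)_{q+j}[-j], \qquad j \ge 0. \]
The same holds for $\Omega_\Gm X$, with $\LL\Omega^j_R \otimes^{\LL}_R \Z$ in
place of $\LL\Omega^j_R$.
\end{theorem*}

The subscript refers to the grading of $R$ by codimension. As a consequence the
motivic cohomology complex $R\Gamma(X^\Gm, \Z(m))$ has a finite filtration with
graded pieces
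\[ (\LL\Omega^j_R)_{q+j} \otimes R\Gamma(k, \Z(m-q))[-2q-j],
   \qquad 0 \le q \le m,\ j \ge 0. \]
Note that the theorem concerns the slices of the motive, which is all that
motivic cohomology sees. We do not prove that the motive itself is mixed Tate,
and we do not claim that the filtration splits in general.

\subsection*{Organisation and further results}
In Section \ref{sec:loops} we show that if a map of admissible spaces induces an
equivalence on the first few slices of their motives, then so does its
$\Gm$-loop map, with the loss of one slice (Corollary \ref{cor:invariance}). The
main input is the $\PP^1$-Freudenthal theorem of Asok--Bachmann--Hopkins
\cite{ABH}.

In Section \ref{sec:wilson} we prove the theorem for the infinite loop spaces of
algebraic cobordism, the motivic \emph{Wilson spaces}. Their Chow rings are
polynomial, so nothing has to be derived. The purity of these spaces is the
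Wilson space hypothesis of Hill and Hopkins, whose solution by Bachmann--Hopkins
is announced in \cite{ABH2}. To be self-contained we prove the version for slices
which we need, but the statement is theirs.

In Section \ref{sec:main} we resolve a general space by Wilson spaces and deduce
the main theorem. Such resolutions underlie the unstable Adams--Novikov spectral
sequence \cite{BCM}, and are used motivically in \cite{ABH2} to study homotopy
classes of maps. In topology, B\"okstedt--Ottosen \cite{BO} have approached free
loop spaces by deriving a de Rham functor along resolutions by
Eilenberg--MacLane spaces. We finish by determining the mod $p$ slices of the
motive of $\Omega^2_\Gm G$ for every split, simple, simply connected $G$, and
its mod $p$ motivic cohomology over $\CC$ (Corollary \ref{cor:double}).

\subsection*{Language and notation}
We use $\infty$-categories and homological indexing throughout. The field $k$
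always has characteristic zero. ``Space'' means motivic space, and connectivity
refers to homotopy sheaves. If a group $G$ acts on $Z$, then $Z/G$ denotes the
homotopy orbits. Thus for a fiber sequence $F \to Y \to B$ with $B$ connected we
have $Y \wequi F/\Omega B$. We write $\Sigma^\infty \dashv \Omega^\infty$ for
the adjunction between $\Spc(k)_*$ and $\SH^{S^1}(k)$, and
$\sigma^\infty \dashv \omega^\infty$ for the one between $\SH^{S^1}(k)$ and
$\SH(k)$. The composite $\Omega^\infty\omega^\infty$ is abbreviated to
$\Omega^\infty$. A tilde indicates a reduced motive or complex.

The letter $L$ stands for either of the functors $X \mapsto X^\Gm$ and
$\Omega_\Gm$. Accordingly, for a polynomial ring $P$ over $\Z$ with generators
of positive weight, $D^j(P)$ stands for $\Omega^j_P$ or
$\Omega^j_P \otimes_P \Z$. We write $\LL D^j$ for its extension by sifted
colimits to animated (i.e.\ simplicial commutative) graded rings.

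\section{$\Gm$-loops and effectivity}
\label{sec:loops}

Let $\E_w \subset \SH^{S^1}(k)$ be the localizing subcategory generated by the
objects $\Sigma^\infty \Gm^{\wedge w} \wedge U_+$, with $U$ smooth. Its objects
are called \emph{$w$-effective}, and $f_w$ denotes the colocalization onto it.
We have $\E_v \wedge \E_w \subset \E_{v+w}$. A map with $w$-effective cofiber is
called a \emph{$w$-equivalence}. We use the same words in $\SH(k)$ and
$\DMeff(k)$, and put $s_q = f_q/f_{q+1}$. For spaces they refer to the
$S^1$-suspension spectra. We shall use the following results.

\begin{enumerate}
\item[(R1)] \cite[Chapter 6]{Mor} Motivic localization preserves connectivity.
The functor $\Omega_\Gm$ is $t$-exact on $\SH^{S^1}(k)$. For a connected space
$X$, the space $\Omega_\Gm X$ is connected and its homotopy sheaves are the
contractions of those of $X$. If $X$ is $c$-connective with $c \ge 2$, then the
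fiber of $X \to \Omega^\infty\Sigma^\infty X$ is $(2c-1)$-connective.
\item[(R2)] \cite{Lev} We have $\Omega_\Gm \E_w \subset \E_{w-1}$, the functor
$\omega^\infty$ preserves $w$-effective objects, and the unit map of $H\Z$ is a
$1$-equivalence.
\item[(R3)] \cite[Section 6]{BY} The functor $f_w$ preserves connectivity.
\item[(R4)] \cite[Theorem 1]{ABH} Let $X = S^m \wedge \Gm^{\wedge q} \wedge U_+$
with $m, q \ge 2$. Then the fiber of $X \to \Omega_{\PP^1}\Sigma_{\PP^1} X$ is
$2q$-effective.
\end{enumerate}

\begin{lemma} \label{lemm:orbits}
Let $G \to G'$ be a morphism of groups which is a $w$-equivalence, and
$Z \to Z'$ an equivariant map. If $Z \to Z'$ is a $w$-equivalence, then so is
$Z/G \to Z'/G'$. The converse holds if $G$ and $G'$ are $1$-effective. Both
statements also hold for the motives of these spaces.
\end{lemma}
\begin{proof}
The bar construction filters $\Sigma^\infty_+ Z/G$ with layers
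$\Sigma^m \Sigma^\infty Z_+ \wedge G^{\wedge m}$, for $m \ge 0$. This proves the
first claim. For the converse, suppose that $Z \to Z'$ is a $v$-equivalence with
$0 \le v < w$. Then the maps on the layers with $m \ge 1$ are
$(v+1)$-equivalences. Hence so is the map on the layer $m=0$, and we conclude by
induction.
\end{proof}

\begin{lemma} \label{lemm:infinite}
Let $E \to E'$ be a $w$-equivalence of $1$-connective $S^1$-spectra. Then
$\Omega^\infty E \to \Omega^\infty E'$ is a $w$-equivalence, and
$L\Omega^\infty E \to L\Omega^\infty E'$ is a $(w-1)$-equivalence.
\end{lemma}
\begin{proof}
The Goodwillie tower of $\Sigma^\infty\Omega^\infty E$ has layers
$(E^{\wedge m})_{h\Sigma_m}$, and the map to its $m$-th stage has
$m$-connective fiber \cite{AK}. This carries over from ordinary spectra by
working sectionwise and localizing, using (R1). The maps on layers are
$w$-equivalences. So the cofiber $K$ of
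$\Sigma^\infty\Omega^\infty E \to \Sigma^\infty\Omega^\infty E'$ is
$w$-equivalent to an $m$-connective spectrum, for every $m$. By (R3) the
spectrum $K/f_wK$ is infinitely connective, hence zero. The second claim follows
from the first and (R2), since $L\Omega^\infty E$ is either
$\Omega^\infty(E \oplus \Omega_\Gm E)$ or $\Omega^\infty \Omega_\Gm E$.
\end{proof}

\begin{proposition} \label{prop:loops}
Let $f: X \to Y$ be a $w$-equivalence of simply connected, $1$-effective pointed
spaces, $w \ge 1$. Then $Lf$ is a $(w-1)$-equivalence.
\end{proposition}
\begin{proof}
Let $X_1$ be the fiber of $X \to \Omega^\infty\Sigma^\infty X$ and put
$G_X = \Omega^\infty \Sigma^{-1}\Sigma^\infty X$. Then $X \wequi X_1/G_X$ and, by
(R1), also $LX \wequi LX_1/LG_X$. By Lemma \ref{lemm:infinite}, the groups $G_X$
and $G_Y$ are $1$-effective, $G_X \to G_Y$ is a $w$-equivalence, and
$LG_X \to LG_Y$ is a $(w-1)$-equivalence. By Lemma \ref{lemm:orbits}, the spaces
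$X_1$ and $Y_1$ are $1$-effective and $f_1: X_1 \to Y_1$ is a $w$-equivalence.
We may thus iterate. We obtain maps $f_i: X_i \to Y_i$ between spaces whose
connectivity tends to infinity, by (R1).

Write $K_i$ for the localization of $\cof(\Sigma^\infty_+ Lf_i)$ away from
$\E_{w-1}$, where $f_0 = f$. This localization preserves colimits, and by (R3)
it preserves connectivity. Factor $Lf$ as
\[ LX_1/LG_X \to LY_1/LG_X \to LY_1/LG_Y. \]
The second map is a $(w-1)$-equivalence. The cofiber of the first is a colimit
of the objects $\cof(Lf_1) \wedge (LG_X)^m_+$. Hence $K_0$ is at least as
connective as $K_1$, and so at least as connective as every $K_i$. Since $L$
preserves connectivity, $K_0 = 0$.
\end{proof}

\begin{lemma} \label{lemm:detect}
If $E \in \E_2$ and the motive of $E$ is $w$-effective, then $E \in \E_w$.
\end{lemma}
\begin{proof}
Suppose that $E \in \E_q$, with $2 \le q < w$. We claim that
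$E \to \Omega_{\PP^1}\Sigma_{\PP^1}E$ is a $2q$-equivalence. Both sides preserve
colimits, so we may take $E = \Sigma^\infty \Gm^{\wedge q} \wedge U_+$. Then the
fiber is $\colim_m \Sigma^{-m}\Sigma^\infty F_m$, where $F_m$ is the fiber in
(R4). This proves the claim. Applying it to all $\Sigma^i_{\PP^1}E$ and using
(R2), we find that
\[ E \to \colim_i \Omega^i_{\PP^1}\Sigma^i_{\PP^1}E
   \wequi \omega^\infty\sigma^\infty E \]
is a $2q$-equivalence. By (R2) again,
$\sigma^\infty E \to H\Z \wedge \sigma^\infty E$ is a $(q+1)$-equivalence. Its
target is $(q+1)$-effective by assumption. Hence so are $\sigma^\infty E$ and
$\omega^\infty\sigma^\infty E$, and therefore $E \in \E_{q+1}$.
\end{proof}

\begin{definition}
An \emph{admissible} space is a pointed space $X$ with a pointed map $X \to BT$,
for a split torus $T$ (possibly trivial), whose fiber $X'$ is simply connected
and $2$-effective.
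\end{definition}

\begin{corollary} \label{cor:invariance}
Let $X \to Y$ be a map of admissible spaces over $BT$ such that $M(X) \to M(Y)$
is a $w$-equivalence. Then $LX \to LY$ is a $(w-1)$-equivalence.
\end{corollary}
\begin{proof}
We have $X \wequi X'/T$ and $LX \wequi LX'/LT$. By Lemmas \ref{lemm:orbits} and
\ref{lemm:detect}, the map $X' \to Y'$ is a $w$-equivalence. Now apply
Proposition \ref{prop:loops} and take orbits.
\end{proof}

\section{Wilson spaces}
\label{sec:wilson}

Fix an integer $N \ge 3$. We call a motive \emph{$N$-Tate} if, modulo
$N$-effective motives, it lies in the localizing subcategory generated by the
$\Z(q)$, $q \ge 0$. Its slices then have the form
\[ s_qM \wequi C_q(M) \otimes \Z(q)[2q], \qquad C_q(M) \in D(\Z),\quad q < N. \]
The functor $C = (C_q)_{q<N}$ takes values in graded complexes modulo weights
$\ge N$. It is symmetric monoidal, preserves colimits and detects
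$N$-equivalences; compare \cite{HK}. We call $M$ \emph{$N$-finite} if moreover
the $C_q(M)$ are perfect. For a space $X$ these notions refer to $M(X)$, and we
put $A^q(X) = C_q(X)^\vee$. The diagonal makes $A(X)$ a graded
$E_\infty$-algebra, and on $N$-finite spaces $A$ turns products into tensor
products. If $X$ is pure then $A(X) = \CH^*(X)$, placed in degree $0$.

We record two simple properties. We have
$f_qM \wequi (\Omega^q_\Gm M)(q)[q]$, and $\Omega_\Gm$ is $t$-exact. Hence for
$N$-finite $X$:
\begin{equation} \label{eq:amplitude}
\text{if $X$ is $c$-connective, then $\tilde A^q(X)$ has Tor-amplitude
$\le q-c$.}
\end{equation}
Also, for $m<N$ the slice filtration induces a natural finite filtration on
$R\Gamma(X,\Z(m))[2m]$ with graded pieces
\begin{equation} \label{eq:cohomology}
A^q(X) \otimes R\Gamma(k,\Z(m-q))[2m-2q], \qquad 0 \le q \le m.
\end{equation}
The second factor is connective, and the piece $A^m(X)$ occurs as a quotient.

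\begin{lemma} \label{lemm:EM}
Let $F \to Y \to B$ be a fiber sequence, where $B$ is either $BT$ or simply
connected and $1$-effective. Put $G = \Omega B$.
\begin{enumerate}
\item If $Y$ and $B$ are $N$-Tate (respectively $N$-finite), then so are $F$ and
$G$. In this case $C(F)$ has a finite filtration with associated graded
$C(Y) \otimes C(G)$.
\item If $Y$ and $B$ are $N$-finite, then $A(Y) \otimes_{A(B)} \Z \wequi A(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $I = \tilde M(G)$. The motives $M(B)$ and $M(Y)$ are filtered with layers
$I^{\otimes m}[m]$ and $M(F) \otimes I^{\otimes m}[m]$. We claim that $I$ is
$1$-effective. This is clear if $G=T$. Otherwise $I$ is $1$-connective. If the
lowest homotopy sheaf of $s_0I$ were in degree $c \ge 1$, then
$s_0(I^{\otimes m})$ would be $mc$-connective, and so
$\pi_{c+1}s_0\tilde M(B) \ne 0$. This proves the claim.

(1) Work modulo $(q+1)$-effective motives. The layers with $m>q$ vanish. The
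layers with $m \ge 2$ for $B$, and with $m \ge 1$ for $Y$, depend only on $I$ and
$M(F)$ modulo $q$-effective motives. So the first assertion follows by induction
on $q$. For the second, write $C(F) = C(F) \otimes_{C(G)} C(G)$ and filter the
last factor by weight.

(2) We have $A(Y) = \mathrm{Tot}\, A(F \times G^\bullet)$ and
$A(B) = \mathrm{Tot}\, A(G^\bullet)$. Since $I$ is $1$-effective, these are
finite limits in each weight. Relative tensor products over graded algebras
which are $\Z$ in weight zero are finite colimits in each weight. By
Eilenberg--Zilber we may therefore interchange the two, and obtain
\[ A(Y) \otimes_{A(B)} \Z \wequi
 \mathrm{Tot}\big(A(F \times G^\bullet) \otimes_{A(G^\bullet)} \Z\big)
 \wequi A(F). \qedhere \]
\end{proof}

For $n \ge 1$ put $W_n = \Omega^\infty \Sigma^{2n,n}\MGL$, and let $\uMU_{2n}$ be
its topological counterpart. We need the following results.

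\begin{enumerate}
\item[(R5)] \cite{Hoy, Spi} We have
$s_m\MGL \wequi \Sigma^{2m,m}H\Z \otimes \pi_{2m}\mathrm{MU}$, and $f_m\MGL$ is a
colimit of spectra $\Sigma^{2i,i}\MGL$ with $i \ge m$.
\item[(R6)] \cite[Section 3]{Voe} For $a \ge 2m$ and a prime field $\F$, the
motive of $K(\Z(m),a)$ with coefficients in $\F$ is a sum of motives $\F(q)[b]$
with $b \ge 2q$. The complex realization of $K(\Z(m),a)$ is $K(\Z,a)$.
\item[(R7)] \cite{EHKSY, BEHKSY} For $U$ smooth and quasi-projective, let $H(U)$
be the motivic localization of the stack of finite syntomic schemes with a map
to $U$. This is a commutative monoid under disjoint union, and its group
completion is $\Omega^\infty(\MGL \wedge U_+)$. It is equivalent to
$\coprod_d \mathrm{Hilb}^{\mathrm{lci}}_d(U \times \A^\infty)$, which is a
filtered colimit of smooth schemes. The sheaf $\pi_0H(*)$ becomes a group after
inverting the class of a point.
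\item[(R8)] \cite{Wil} The integral homology and cohomology rings of $\uMU_{2n}$
are polynomial, of finite type, on generators of even degree. The double
suspension identifies the indecomposables of $H^*(\uMU_{2n+2})$ with the
primitives of $H^*(\uMU_{2n})$.
\end{enumerate}

For $k \subset \CC$ we write $r$ for complex realization. It preserves colimits
and finite products. Hence it preserves connectivity, and also fiber sequences
with connected base. The formula for $f_N$ above shows that a connective,
$N$-effective motive has $N$-connective realization. So for a space $X$ which is
$N$-Tate for all $N$, the slice filtration yields a convergent spectral sequence
\begin{equation} \label{eq:betti}
H_{a-2q}(C_q(X)) \Rightarrow H_a(rX),
\end{equation}
and similarly with coefficients.

\begin{proposition} \label{prop:wilson}
For all $N$ the space $W_n$ is $N$-finite, and $C_q(W_n)$ is the group
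$H_{2q}(\uMU_{2n})$ placed in degree zero. For $k \subset \CC$ the
identification is induced by realization.
\end{proposition}
\begin{proof}
By base change we may take $k = \Q$. The maps
$W_n \to \Omega^\infty\Sigma^{2n,n}(\MGL/f_m\MGL)$ are $m$-equivalences by Lemma
\ref{lemm:infinite}, and their connectivity tends to infinity. By (R5) their
targets form a tower of principal fibrations whose fibers are finite products of
spaces $K(\Z(i),2i)$. Hence $rW_n \wequi \uMU_{2n}$. A motive is Tate if it is so
rationally and modulo each prime. So (R6) and Lemma \ref{lemm:EM}(1) show that
$W_n$ is $N$-Tate for all $N$, and that $C_q(W_n) \otimes \F$ is connective for
every prime field $\F$.

Next we claim that $M(W_n)$ is a retract of a filtered colimit of motives of
smooth schemes. By the projective bundle formula, $W_n$ is a retract of the
group completion of $H(\PP^n)$. A map from a semilocal scheme to $\PP^n$ factors
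through an affine space containing the base point, so it is homotopic to the
constant map. Thus $\pi_0H(*) \to \pi_0H(\PP^n)$ is onto, and inverting the class
of a point makes the target a group. By the group completion theorem, applied on
stalks, the motive of the group completion is a sequential colimit of copies of
$M(H(\PP^n))$. The claim now follows from (R7).

Suppose that some $C_q(W_n) \otimes \F$ has homology in a degree $j>0$, and
choose $q$ minimal. Work with coefficients in $\F$ and modulo $(q+1)$-effective
motives. Then $\F(q)[2q+j]$ is a summand of $s_qM(W_n)$. The projection onto it
extends to $M(W_n)$, because the obstructions lie in products of the groups
$H^{2i+j+1}(k,\F(i)) = 0$. Since $\F(q)$ is compact, the identity of
$\F(q)[2q+j]$ factors through the motive of a smooth scheme $U$. This is absurd,
as $H^{2q+j}(U,\F(q)) = 0$.

So all $C_q(W_n) \otimes \F$ lie in degree $0$, and hence $C_q(W_n)$ has homology
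in degrees $0$ and $-1$ only. The differentials of \eqref{eq:betti} raise $q$
and lower $a$, so they vanish. We conclude by (R8).
\end{proof}

It is convenient to truncate. Put $E_1 = \Sigma^{2,1}H\Z$, and for $2 \le n < N$
put $E_n = \Sigma^{2n,n}(\MGL/f_{N-n}\MGL)$. The spectrum $E_n$ is $n$-connective
and $n$-effective. Let $\W \subset \Spc(k)_*$ be the full subcategory of finite
products of the spaces $\Omega^\infty E_n$. Note that
$\Omega^\infty E_1 = B\Gm$, and that for $n \ge 2$ the map
$W_n \to \Omega^\infty E_n$ is an $N$-equivalence.

For $W \in \W$, the algebra $A(W)$ is therefore the truncation of a polynomial
ring $P(W)$ with generators of weight $<N$. A graded map between such
truncations extends uniquely to the polynomial rings. So $P$ is a functor on
$\W^{op}$, and it preserves finite coproducts.

\begin{proposition} \label{prop:base}
For $W \in \W$ the space $LW$ is $(N-1)$-finite, and for $q<N-1$ there are
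isomorphisms
\[ D^j(P(W))_{q+j} \cong \pi_{-j}A^q(LW), \]
natural for all pointed maps. In particular the right hand side vanishes for
$j<0$.
\end{proposition}
\begin{proof}
By (R6) and Lemma \ref{lemm:EM}, the spaces $W$ and $LW$ are Tate in all weights,
so the rings $\pi_*A$ are defined without truncation. We have
$\pi_*A(\Gm) = \Z[\epsilon]/\epsilon^2$, with $\epsilon$ of weight $1$ and degree
$1$. Pullback along the evaluation map $W^\Gm \times \Gm \to W$ takes the form
\[ x \mapsto x + \epsilon\, dx, \]
where the first term is the pullback along evaluation at $1$. Being part of a
ring homomorphism, $d$ is a derivation. It is natural in $W$ and lowers both
weight and degree by one.

Suppose that $W = \Omega^\infty E_n$ with $n \ge 2$. By Lemma
\ref{lemm:infinite} we may replace $W$ by $W_n$. We have
$W_n^\Gm \wequi W_n \times \Omega_\Gm W_n$ and
$\Omega_\Gm W_n \wequi BW_{n-1}$. By Proposition \ref{prop:wilson} and the bar
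construction,
\[ \pi_{-*}A(BW_{n-1}) = \mathrm{Ext}^*_{H_*(\uMU_{2n-2})}(\Z,\Z). \]
By (R8) this is the exterior algebra on $\mathrm{Ext}^1$, which is the group of
primitives in $H^*(\uMU_{2n-2})$. The last identification is given by
restriction to $\Sigma W_{n-1}$. So it takes $dx$ to the pullback of $x$ along
$\PP^1 \wedge W_{n-1} \to W_n$, that is, to the double suspension of $x$. By
(R8) again, $\pi_*A(\Omega_\Gm W_n)$ is the exterior algebra on the classes $dx$,
where $x$ runs through a set of polynomial generators. The same is true for
$W = B\Gm$, where $\Omega_\Gm W = S^1$, and hence for all $W \in \W$ by the
K\"unneth formula. In particular there is no torsion in weights $<N-1$. So in
these weights $d$ extends to a natural map from $D^*(P(W))$, and this map is an
isomorphism.
\end{proof}

\section{Main result}
\label{sec:main}

Let $\mathcal P$ be the $\infty$-category of product-preserving functors from
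$\W$ to $\infty$-groupoids. It is obtained from $\W^{op}$ by freely adjoining
sifted colimits \cite[Section 5.5.8]{Lur}. Each pointed space $X$ defines an
object $h_X = \mathrm{Map}_*(X,-)$ of $\mathcal P$. If $\Phi$ is a contravariant
functor of pointed spaces, we write $\hat\Phi$ for the extension of $\Phi|_\W$ to
$\mathcal P$ by sifted colimits. This is a left Kan extension, so there is a
natural map $\hat\Phi(h_X) \to \Phi(X)$. We apply this to $A$ and to
$AL = A \circ L$, the latter in weights $<N-1$. As functors to
$E_\infty$-algebras, both preserve finite coproducts on $\W^{op}$. Hence $\hat A$
and $\widehat{AL}$ preserve all colimits.

\begin{definition}
A pointed space $X$ is \emph{resolvable} if $X$ is $N$-finite, $LX$ is
$(N-1)$-finite, and the maps $\hat A(h_X) \to A(X)$ and
$\widehat{AL}(h_X) \to A(LX)$ are equivalences.
\end{definition}

The objects of $\W$ are resolvable. To find more examples, write $E_n(X)$ for
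the spectrum of maps from $\sigma^\infty\Sigma^\infty X$ to $E_n$. From (R5) and
\eqref{eq:cohomology} we obtain the following.
\begin{enumerate}
\item[$(*)$] On $N$-finite pointed spaces there is a natural map
$E_n(X) \to \tilde A^n(X)$. Its fiber has a natural finite filtration with graded
pieces $\tilde A^q(X) \otimes V$, where $q<N$ and the complexes $V$ are
connective and independent of $X$.
\end{enumerate}
In particular $E_n(W)$ is connective for $W \in \W$.

\begin{lemma} \label{lemm:resolvable}
\begin{enumerate}
\item Let $F \to Y \to B$ be a fiber sequence with $B$ simply connected and
$2$-effective. If $Y$ and $B$ are resolvable, then so is $F$.
\item Let $X \to Y$ be a map of admissible, $N$-finite spaces over $BT$ with
$A(Y) \wequi A(X)$. If $Y$ is resolvable, then so is $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Proposition \ref{prop:loops} the simply connected space $LB$ is
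$1$-effective. So Lemma \ref{lemm:EM} applies to the given sequence and to its
image under $L$. Let $Q = h_Y \amalg_{h_B} h_*$ be the pushout in $\mathcal P$.
It maps to $h_F$, and we find that $\hat A(Q) \wequi A(F)$ and
$\widehat{AL}(Q) \wequi A(LF)$. It remains to show that $Q \wequi h_F$. By $(*)$
we have $\hat E_n(Q) \wequi E_n(F)$. Since $\Omega^\infty$ preserves sifted
colimits of connective spectra, it follows that
\[ Q(\Omega^\infty E_n) \wequi \Omega^\infty \hat E_n(Q)
   \wequi \Omega^\infty E_n(F) = h_F(\Omega^\infty E_n). \]

(2) We have $h_Y \wequi h_X$ by $(*)$, and $LX \to LY$ is an $(N-1)$-equivalence
by Corollary \ref{cor:invariance}.
\end{proof}

\begin{proposition} \label{prop:resolution}
Let $X$ be admissible and $N$-finite, and suppose that $A(X)$ is connective. Then
$X$ is resolvable.
\end{proposition}
\begin{proof}
We construct a tower $Y_{N-2} \to \dots \to Y_1 \to Y_0 = BT$ of spaces under
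$X$, with the following properties.
\begin{enumerate}
\item[(a)] For each $s$ there is $W^{(s)} \in \W$, a product of spaces
$\Omega^\infty E_n$ with $n \ge s+2$, such that $Y_1 = Y_0 \times W^{(0)}$ and,
for $s \ge 1$, the space $Y_{s+1}$ is the fiber of a map
$Y_s \to \Omega^{s-1}W^{(s)}$.
\item[(b)] The graded complex $K_s = \cof(A(Y_s) \to A(X))$ is $s$-connective,
and vanishes in weights $\le s+1$.
\end{enumerate}
For $t \le s$ the space $\Omega^tW^{(s)}$ is simply connected and $2$-effective,
by Lemma \ref{lemm:infinite}. Thus (a) implies that $Y_s$ is admissible, by Lemma
\ref{lemm:orbits}, and resolvable, by Lemma \ref{lemm:resolvable}(1). Since
$K_{N-2} = 0$, Lemma \ref{lemm:resolvable}(2) then finishes the proof.

Property (b) holds for $s=0$ because $X'$ is $2$-effective. Suppose that $Y_s$
has been constructed, with $s<N-2$.

\emph{Step 1: $K_s^{s+2}$ is a finite free abelian group placed in degree $s$.}
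This complex is perfect and $s$-connective, so we must show that it has
Tor-amplitude $\le s$. By Lemma \ref{lemm:EM}(2), passing to the fibers over $BT$
does not change the lowest weight of $K_s$. Thus
\[ K_s^{s+2} \wequi \cof\big(A^{s+2}(Y_s') \to A^{s+2}(X')\big). \]
The target has amplitude $\le s$ by \eqref{eq:amplitude}. We claim that the
source has amplitude $\le s-1$. By Lemma \ref{lemm:EM}, the algebra $A(Y_s')$ has
a finite filtration with associated graded
\[ \bigotimes_{t<s} A(\Omega^tW^{(t)}) \wequi
   \bigotimes_{t<s} \LL\mathrm{Sym}(Q_t[t]). \]
Here $Q_t$ is the module of indecomposables of $P(W^{(t)})$, which lies in
weights $\ge t+2$. The complex $\LL\mathrm{Sym}^m(Q_t[t])$ has amplitude
$\le mt$. So a summand of weight $s+2$ and total polynomial degree $m$ has
amplitude $\le s-1$ if $m=1$, and $\le s+2-2m$ in general. This proves the claim.

\emph{Step 2: construction of $Y_{s+1}$.} For each $n$ choose finitely many
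generators of $\pi_sK_s^n$; for $n=s+2$ choose a basis. Since $K_s$ is
$s$-connective in all weights, $(*)$ shows that they lift to
$\pi_s\cof(E_n(Y_s) \to E_n(X))$. Let $W^{(s)}$ have one factor
$\Omega^\infty E_n$ for each chosen generator of weight $n$.

If $s \ge 1$, the lifts amount to a map $Y_s \to B := \Omega^{s-1}W^{(s)}$
together with a nullhomotopy of its restriction to $X$. This defines $Y_{s+1}$
and the map $X \to Y_{s+1}$. If $s=0$, the lifts come from $\pi_0E_n(X)$, because
$E_n(BT)$ is connective. They define a map $X \to W^{(0)}$, and hence
$X \to Y_1$.

\emph{Step 3: verification of (b).} Put $J = \cof(A(Y_s) \to A(Y_{s+1}))$. We
have $J \wequi A(Y_s) \otimes_{A(B)} \tilde A(B)[1]$ if $s \ge 1$, and
$J \wequi A(Y_0) \otimes \tilde A(W^{(0)})$ if $s=0$. In both cases $J$ is
$s$-connective and vanishes in weights $<s+2$. Moreover $J^{s+2}$ is free in
degree $s$, with one generator for each factor $\Omega^\infty E_{s+2}$ of
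$W^{(s)}$. By the naturality of the map in $(*)$, the image of
$\pi_sJ \to \pi_sK_s$ contains the chosen generators, so this map is onto. In
weight $s+2$ it is then a surjection of free groups of the same rank, and hence
an isomorphism. Since $K_{s+1} = \cof(J \to K_s)$, this proves (b).
\end{proof}

\begin{theorem} \label{thm:main}
Let $X$ be a pure pointed space which is admissible or, more generally,
resolvable for every $N$. Then $LX$ is $N$-finite for every $N$, and each
$A^q(LX)$ has a finite increasing filtration, natural in $X$, with graded pieces
\[ \LL D^j(\CH^*(X))_{q+j}[-j], \qquad j \ge 0. \]
\end{theorem}
\begin{proof}
Take $N = q+3$. By assumption or by Proposition \ref{prop:resolution}, the space
$X$ is resolvable. On $\W$, filter $A^q(LW)$ by its truncations $\tau_{\ge -j}$.
By Proposition \ref{prop:base} the graded pieces are $D^j(P(W))_{q+j}[-j]$.
Extending by sifted colimits, we obtain an exhaustive filtration of
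$A^q(LX) \wequi \widehat{AL}{}^q(h_X)$, indexed by $j \ge 0$, with graded pieces
\[ \LL D^j(\hat P(h_X))_{q+j}[-j]. \]
Here $\hat P$ takes values in animated graded rings.

Every map $X \to W$ induces $P(W) \to \CH^*(X)$. These maps assemble to
$\hat P(h_X) \to \CH^*(X)$. In weights $<N$ this is the map
$\hat A(h_X) \to A(X)$, which is an equivalence. So $\CH^*(X)$ is obtained from
$\hat P(h_X)$ by attaching cells of weight $\ge N$. Such cells do not change
$\LL D^j$ in weight $q+j$, since a $j$-form of that weight involves only
generators of weight $\le q+1$.

Finally, $\CH^*(X)$ has a simplicial resolution by polynomial rings with exactly
$\rho$ generators of weight one, where $\rho$ is the rank of $\CH^1(X)$. A
nonzero $j$-form on such a ring has weight at least $2j-\rho$. So the graded
pieces vanish for $j>q+\rho$.
\end{proof}

The description of motivic cohomology in the introduction now follows from
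\eqref{eq:cohomology}. The resolution also gives a comparison with topology,
which we need below.

\begin{corollary} \label{cor:realization}
Let $k \subset \CC$. Let $X$ be admissible and $N$-finite for all $N$, with
$A(X)$ connective. Then $r(\Omega_\Gm X) \to \Omega\, rX$ is an equivalence.
\end{corollary}
\begin{proof}
The assertion holds on $\W$, by (R5) and (R6). Both sides preserve fiber
sequences with connected base. So it holds for the spaces $Y_s$ above, and we
may replace $X$ by $X'$. Then $rX$ is $4$-connective, and both sides are simply
connected. The maps $X \to Y_{N-2}$ and $\Omega_\Gm X \to \Omega_\Gm Y_{N-2}$
induce $(N-1)$-equivalences of motives. Hence their realizations are homology
isomorphisms in a range of degrees which tends to infinity with $N$. The result
follows.
\end{proof}

\begin{example} \label{ex:paved}
Let $X$ be the union of projective varieties $* = X_0 \subset X_1 \subset \cdots$,
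where $X_d \setminus X_{d-1}$ is a finite disjoint union of copies of $\A^d$. By
cdh descent for $S^1$-spectra (see \cite{Voe2} and \cite[Section 4]{Bac}), the
spectrum $\Sigma^\infty X_d/X_{d-1}$ is a sum of spheres $S^{2d,d}$. Hence $X$ is
pure, and normalizing the curves in $X_1$ gives a $2$-equivalence
$\bigvee \PP^1 \to X$.

Suppose that $X$ is connected and that $T = \pi_1X$ is a split torus. The map
$X \to BT$ identifies the characters of $T$ with
$\CH^1(X) = \CH^1(\bigvee \PP^1)$. In suitable coordinates the composite
$\bigvee \PP^1 \to BT = \prod \PP^\infty$ is therefore the standard inclusion,
which is a $2$-equivalence. By Lemma \ref{lemm:orbits}, $X$ is admissible. This
applies for instance to all Grassmannians other than $\PP^1$.
\end{example}

\subsection*{Affine Grassmannians}
Let $G$ be a split, simple, simply connected group. We use the following
results.
\begin{enumerate}
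\item[(R9)] \cite{Bac} We have $\Omega_\Gm G \wequi \Gr{G}$. The Schubert
filtration of $\Gr{G}$ is as in Example \ref{ex:paved}, and its complex
realization is $\Omega G(\CC)$. The unique Schubert curve comes from the
subgroup $\mathrm{SL}_2$ of the highest root.
\item[(R10)] \cite{MS} The sheaf $\pi_1G$ is $K_2^{MW}$ if $G = \mathrm{Sp}_{2n}$
with $n \ge 1$, and $K_2^M$ otherwise.
\item[(R11)] \cite{CY} For every prime $p$, the Eilenberg--Moore spectral
sequence of the path fibration converging to $H_*(\Omega^2G(\CC);\F_p)$ collapses
at $E^2$.
\end{enumerate}

\begin{lemma} \label{lemm:gr}
The conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:realization}
hold for $X = \Gr{G}$.
\end{lemma}
\begin{proof}
If $G$ is not symplectic, then $\pi_1\Gr{G} = (K_2^M)_{-1} = \Gm$. So $\Gr{G}$ is
admissible by Example \ref{ex:paved}.

Let $G = \mathrm{Sp}_{2n}$, embedded in $H = \mathrm{SL}_{2n+1}$. The map
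$\pi_1G \to \pi_1H$ is onto, so $H/G$ is simply connected. Hence so is
$B = \Omega_\Gm(H/G) \wequi \Gr{H}/\Gr{G}$. A long root subgroup $\mathrm{SL}_2$
of $G$ is a root subgroup of $H$. It follows that $\Gr{G} \to \Gr{H}$ is a
$2$-equivalence, and so $B$ is $2$-effective. Furthermore
$C(B) \wequi C(\Gr{H}) \otimes_{C(\Gr{G})} \Z$ is free of finite type in degree
zero, because $H_*(\Omega \mathrm{SU}(2n+1))$ is a free module over
$H_*(\Omega \mathrm{Sp}(n))$. So Proposition \ref{prop:resolution} and Corollary
\ref{cor:realization} apply to $B$, as they do to $\Gr{H}$. Now apply Lemma
\ref{lemm:resolvable}(1) and realization to the fiber sequence
$\Gr{G} \to \Gr{H} \to B$.
\end{proof}

Fix a prime $p$. Since $\CH^*(\Gr{G})/p = H^{2*}(\Omega G(\CC);\F_p)$ is a Hopf
algebra, Borel's structure theorem gives an isomorphism
\[ \CH^*(\Gr{G})/p \cong \bigotimes_i \F_p[x_i]/(x_i^{h_i}). \]
Here $x_i$ has codimension $n_i$, say, and $h_i$ is either a power of $p$ or
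$\infty$. Form the tensor product of an exterior and a divided power algebra
\[ V = \Lambda[u_i] \otimes \Gamma[v_i : h_i<\infty], \qquad
 |u_i| = (2n_i-1,\ n_i-1), \quad |v_i| = (2n_ih_i-2,\ n_ih_i-1). \]

\begin{corollary} \label{cor:double}
The space $\Omega^2_\Gm G$ is $N$-finite for all $N$, and
\[ s_qM(\Omega^2_\Gm G) \otimes \F_p \wequi
   \bigoplus_a \F_p(q)[a]^{\oplus \dim V^{a,q}}. \]
If $k=\CC$, then $H^{*,*}(\Omega^2_\Gm G;\F_p) \cong V \otimes \F_p[\tau]$ as
bigraded modules over $H^{*,*}(\CC;\F_p) = \F_p[\tau]$.
\end{corollary}
\begin{proof}
Slices commute with extension of the base field, so we may assume that
$k \subset \CC$. The fiber at the augmentation of the cotangent complex of
$\CH^*(\Gr{G})/p$ has a basis consisting of one class of degree $0$ and weight
$n_i$ for each $i$, and one class of degree $1$ and weight $n_ih_i$ for each
finite $h_i$. Recall that $\LL\Lambda^m(U[1]) \wequi \Gamma^m(U)[m]$ for a vector
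space $U$. So modulo $p$, the graded pieces in Theorem \ref{thm:main} for
$\Omega_\Gm\Gr{G}$ add up to $V$. Write $m_{a,q}$ for the multiplicity of
$\F_p(q)[a]$ in the $q$-th slice. Then $m_{a,q} \le \dim V^{a,q}$.

By Lemma \ref{lemm:gr} and \eqref{eq:betti} we have
\[ \dim H_a(\Omega^2G(\CC);\F_p) \le \sum_q m_{a,q} \le \sum_q \dim V^{a,q}. \]
The last sum is the dimension of
$\mathrm{Tor}^{H^*(\Omega G(\CC);\F_p)}(\F_p,\F_p)$ in total degree $a$. By
(R11) both inequalities are therefore equalities. This proves the first claim.
It also shows that \eqref{eq:betti} degenerates modulo $p$.

Now let $k=\CC$. The filtration \eqref{eq:cohomology} gives a spectral sequence
of $\F_p[\tau]$-modules from $V \otimes \F_p[\tau]$ to the motivic cohomology. In
each weight, realization (which sends $\tau$ to $1$) embeds its first page into
that of the dual of \eqref{eq:betti}. So it degenerates too, and the abutment is
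free.
\end{proof}

\begin{example}
For $G = \mathrm{SL}_2$ the Chow ring of $\Gr{G}$ is a divided power algebra on
one generator of codimension one. Thus $n_i = p^i$ and $h_i = p$, for $i \ge 0$.
The classes $u_i$ and $v_i$ have bidegrees $(2p^i-1,p^i-1)$ and
$(2p^{i+1}-2,p^{i+1}-1)$. These are the bidegrees of the generators $\tau_i$ and
$\xi_{i+1}$ of the dual motivic Steenrod algebra.
\end{example}

\begin{thebibliography}{99}

\bibitem{AK} S.~Ahearn and N.~Kuhn, \emph{Product and other fine structure in
polynomial resolutions of mapping spaces}, Algebr. Geom. Topol. 2 (2002).

\bibitem{ABH} A.~Asok, T.~Bachmann and M.~J.~Hopkins, \emph{On
$\PP^1$-stabilization in unstable motivic homotopy theory}, arXiv:2306.04631.

\bibitem{ABH2} A.~Asok, T.~Bachmann and M.~J.~Hopkins, \emph{Algebraic vs.
analytic: a survey}, arXiv:2607.26190.

\bibitem{Bac} T.~Bachmann, \emph{Affine Grassmannians in $\A^1$-algebraic
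topology}, arXiv preprint, January 2018.

\bibitem{BEHKSY} T.~Bachmann, E.~Elmanto, M.~Hoyois, A.~Khan, V.~Sosnilo and
M.~Yakerson, \emph{On the infinite loop spaces of algebraic cobordism and the
motivic sphere}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021).

\bibitem{BY} T.~Bachmann and M.~Yakerson, \emph{Towards conservativity of
$\Gm$-stabilization}, Geom. Topol. 24 (2020).

\bibitem{BCM} M.~Bendersky, E.~Curtis and H.~Miller, \emph{The unstable Adams
spectral sequence for generalized homology}, Topology 17 (1978).

\bibitem{BO} M.~B\"okstedt and I.~Ottosen, \emph{A spectral sequence for string
cohomology}, Topology 44 (2005).

\bibitem{CY} Y.~Choi and S.~Yoon, \emph{Homology of the double and the triple
loop spaces of $E_6$, $E_7$, and $E_8$}, Manuscripta Math. 103 (2000).

\bibitem{EHKSY} E.~Elmanto, M.~Hoyois, A.~Khan, V.~Sosnilo and M.~Yakerson,
\emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).

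\bibitem{Hoy} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology},
J. Reine Angew. Math. 702 (2015).

\bibitem{HK} A.~Huber and B.~Kahn, \emph{The slice filtration and mixed Tate
motives}, Compos. Math. 142 (2006).

\bibitem{Lev} M.~Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008).

\bibitem{Lur} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170,
2009.

\bibitem{Mor} F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture
Notes in Math. 2052, 2012.

\bibitem{MS} F.~Morel and A.~Sawant, \emph{Cellular $\A^1$-homology and the
motivic version of Matsumoto's theorem}, Adv. Math. 434 (2023).

\bibitem{Spi} M.~Spitzweck, \emph{Relations between slices and quotients of the
algebraic cobordism spectrum}, Homology Homotopy Appl. 12 (2010).

\bibitem{Voe} V.~Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math.
IH\'ES 112 (2010).

\bibitem{Voe2} V.~Voevodsky, \emph{Unstable motivic homotopy categories in
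Nisnevich and cdh-topologies}, J. Pure Appl. Algebra 214 (2010).

\bibitem{Wil} W.~S.~Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson
cohomology, part I}, Comment. Math. Helv. 48 (1973).

\end{thebibliography}

\end{document}
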